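# Entropic staggered order and its phase boundary in diluted quantum spin models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the spin-$S$ quantum XXZ model on $\mathbb Z^d$, $d\ge2$, with annealed site dilution. For large $S$ we prove that entropy produces a staggered phase at intermediate temperatures, and we locate its boundary with the dense phase asymptotically exactly. We also find the exact threshold for staggered order in the related model of Kotecký and Lees.

## 1. Introduction

This paper concerns particles on $\mathbb Z^d$, $d\geq 2$, that carry quantum spins of size $S\in\frac12\mathbb N$. With occupation numbers $n_x\in\{0,1\}$, the Hamiltonian is
$$H=\sum_{\{x,y\}}n_xn_y(h_{xy}-\kappa)-\mu\sum_xn_x,\tag{1.1}$$
$$h_{xy}=h^{(u)}_{xy}=\frac1{S^2}\Big(S(S+1)-S^1_xS^1_y-uS^2_xS^2_y-S^3_xS^3_y\Big),\qquad u\in[-1,1].$$
The first sum runs over nearest neighbours. The value $u=0$ gives the XY model, $u=1$ the Heisenberg ferromagnet, and $u=-1$ the antiferromagnet after a sublattice rotation.

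Our main result says that, for large $S$, $\beta$ and $\beta\mu$, the particles occupy one sublattice when $\beta(\mu/2+d\kappa)$ is below an explicit spin-wave free energy. They fill the lattice when it is above. The staggered phase occurs even where the energy favours full occupation.

The reason is that neighbouring particles must align their spins and so lose entropy, while isolated particles do not. Chayes, Kotecký and Shlosman proved that this leads to staggered order for classical discrete [6] and continuous [7] spins. Entropic checkerboard order has recently been proved for classical models with unbounded occupation numbers as well [2, 14].

The closest quantum result is that of Kotecký and Lees [10]. With $\sigma_x=2n_x-1$, they study the case $v=0$ of
$$H^{\rm KL}=\sum_{\{x,y\}}\sigma_x\sigma_y\big(h^{(0)}_{xy}-\kappa\big)-\mu\sum_x\sigma_xS^3_x-v\sum_{\{x,y\}}S^2_xS^2_y .\tag{1.2}$$
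They prove staggered order for $d=2$, $|\mu|<\frac{S+1}{2S^2}$, $\kappa<\frac{S+1}S-2|\mu|S$ and large $\beta$, and leave $v\ne0$ open. We remove these restrictions and give the exact threshold. Our argument also shows that in (1.2) the quantum spins have no influence on the law of $\sigma$. An entropic repulsion of quantum spins therefore has to be sought in (1.1), where vacant sites do not interact.

Both [10] and the general large-spin method of Biskup, Chayes and Starr [3] require reflection positivity. We do not use it. We combine Dobrushin's shift argument [9] with a bound on the partition function of an arbitrary connected set of spins, which is the main new estimate. Its proof uses coherent states [11], an entropy inequality in the spirit of [12], and the Holstein–Primakoff representation. For the undiluted three-dimensional ferromagnet with $\beta\propto S$, the spin-wave free energy was derived rigorously by Correggi and Giuliani [8].

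Section 2 contains the statements. The main theorem is proved in Section 3 and the other results in Section 4.

## 2. Setting and Main Results

Each site carries the space $\mathbb C^2\otimes\mathbb C^{2S+1}$, with $n_x$ a rank-one projection on the first factor. As in [10], a vacant site keeps its spin. Removing that spin would only shift $\beta\mu$ by $\log(2S+1)$.

KMS states are taken on the full quasilocal algebra, which includes the operators that change $n_x$. They restrict to KMS states on the smaller algebra of [10]. There the $n_x$ are central, so the KMS condition alone does not constrain their law.

Let $P(\mu)$ be the limit of $|\Lambda|^{-1}\log Z_\Lambda$, where the partition function $Z_\Lambda$ is computed with the normalised trace over the spins. It does not depend on boundary conditions. We use two standard facts [4, Sections 5.3 and 6.2].

- Limit points of finite-volume Gibbs states with boundary terms are KMS states. So are translates, convex combinations and weak limits of KMS states.
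- Periodic KMS states satisfy the variational principle. Hence the density $\varrho$ of such a state, the average of $\langle n_x\rangle$ over a period, obeys
$$\beta(\mu-\mu')\varrho\ge P(\mu)-P(\mu')\qquad\text{for all }\mu'.\tag{2.1}$$

Let $n^{\rm e}$ and $n^{\rm o}$ be the indicators of the even and odd sites. We call the system *$\varepsilon$-staggered* if it has periodic KMS states $\langle\cdot\rangle^{\rm e}$ and $\langle\cdot\rangle^{\rm o}$ with
$$\langle|n_x-n^{\rm e}_x|\rangle^{\rm e}\le\varepsilon,\qquad\langle|n_x-n^{\rm o}_x|\rangle^{\rm o}\le\varepsilon\qquad\text{for all }x.$$
The staggered block events of [10] then have probability at least $1-2^d\varepsilon$. We call the system *$\varepsilon$-dense* if every periodic KMS state has density at least $1-\varepsilon$.

Write $b=\beta/S$, let $\int$ denote the average over $k\in[-\pi,\pi]^d$, and put
$$\lambda_u(k)=2d-2u\sum_{i=1}^d\cos k_i,\qquad\omega=\sqrt{\lambda_1\lambda_u},\qquad\phi=\log(2S+1)+\int\log\Big(2\sinh\frac{b\omega}2\Big).$$

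**Theorem 2.1.** *Let $d\ge2$, $u\in[-1,1]$ and $K,\delta,\varepsilon>0$. There is an $M$ with the following property. Suppose that $\min(S,\beta,\beta\mu)\ge M$, and that either $\beta\le KS$ or $u=1$. Then for every $\kappa\in\mathbb R$ the model (1.1) is*

*(a) $\varepsilon$-staggered if $\beta(\mu/2+d\kappa)\le\phi-\delta$;*

*(b) $\varepsilon$-dense if $\beta(\mu/2+d\kappa)\ge\phi+\delta$.*

For $\beta\le KS$ one has $\phi=\log\beta+O(1)$. The theorem thus fixes the boundary up to an additive $o(1)$ in a diverging quantity. It does not describe the remaining window, and we do not prove that the transition is of first order.

At fixed couplings we obtain an intermediate phase.

**Corollary 2.2.** *Given $d\geq2$, $u\in[-1,1]$ and $\varepsilon\in(0,1)$, there are $M,\mu_0>0$ such that the following holds for $0<\mu<\mu_0$, $0\le\kappa\le\mu$ and $S\ge S_0(\mu)$. With $\theta=\mu/2+d\kappa$, the model (1.1) is $\varepsilon$-staggered for*
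$$M/\mu\le\beta\le\theta^{-1}\log(1/\theta),$$
*and it is $\varepsilon$-dense for all $\beta\ge(1+\varepsilon)\theta^{-1}\log(1/\theta)$.*

If $\kappa\ge1/S$, the fully occupied lattice has ground state energy at most $-\mu$ per site, against $-\mu/2$ for a staggered configuration. The order in Corollary 2.2 is then due to entropy alone.

For arbitrary spin, the method gives staggered order at low temperatures. Here the mechanism is energetic.

**Theorem 2.3.** *Let $d\ge2$, $S\ge\frac12$, $u\in[-1,1]$, $\mu>0$ and $\kappa+\frac{\mu}{2d}<\frac{1+u}{2S}$. For every $\varepsilon>0$, the model (1.1) is $\varepsilon$-staggered for all large $\beta$.*

Finally, let $\beta_c(d)$ and $m^*(\cdot)$ be the critical inverse temperature and the spontaneous magnetisation of the Ising ferromagnet with unit coupling.

**Theorem 2.4.** *Let $d\ge2$, $S\ge\frac12$, $\mu,v,\kappa\in\mathbb R$ and $J=\frac{S+1}S-\kappa$. The laws of $\sigma$ in the KMS states of (1.2) are exactly the Gibbs measures of the Hamiltonian $J\sum\sigma_x\sigma_y$ at the same $\beta$. In particular:*

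*(a) if $\beta J>\beta_c(d)$, the model is $\varepsilon$-staggered with $\varepsilon=\frac12(1-m^*(\beta J))<\frac12$;*

*(b) if $0\le\beta J\le\beta_c(d)$, then $\sigma$ has the same translation-invariant law in all KMS states.*

Since $m^*(\beta J)\to1$ as $\beta J\to\infty$, this contains [10, Theorem 2.1].

## 3. Proof of Theorem 2.1

### 3.1. Cluster weights

The operator $h^{(u)}$ is affine in $u$, and
$$2S^2h^{(\pm1)}_{xy}=(S^1_x-S^1_y)^2+(S^2_x\mp S^2_y)^2+(S^3_x-S^3_y)^2 .$$
Also $h^{(1)}\ge1/S$, because $\mathbf S_x\cdot\mathbf S_y\le S^2$. Let $s=1$ for $u\ge0$ and $s=-1$ for $u<0$. Then
$$h^{(u)}\ge\frac{1+u}{2S}\geq0,\qquad h^{(u)}\ge\tfrac12h^{(s)},\qquad h^{(u)}\ge(1-|u|)h^{(0)}.\tag{3.1}$$

For a finite set $A$, let $E(A)$ be the set of edges with both ends in $A$, and $\partial A$ the set of edges with exactly one end in $A$. Put
$$H_A=\sum_{\{x,y\}\in E(A)}h_{xy},\qquad W(A)=\operatorname{tr}e^{-\beta H_A}.$$
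Here $\operatorname{tr}$ is the normalised trace on the spins; $\operatorname{Tr}$ will denote the usual trace. The function $W$ is translation invariant, factorises over connected components, and equals $1$ on single sites.

A *cluster* is a finite connected set with at least two sites. The clusters of a configuration $n$ are those components of its occupied set that are clusters.

Fix $n=n^{\rm e}$ outside a cube $\Lambda$, and let $E_0(n)$ be the set of edges with both ends vacant. Summing $n_x+n_y-1$ over all edges gives
$$2d\sum_x(n_x-n^{\rm e}_x)=\sum_C|E(C)|-|E_0(n)|,$$
where $C$ runs over the clusters of $n$. After tracing out the spins, $n$ therefore has the Gibbs weight
$$e^{\beta\mu\sum_{x\in\Lambda}n^{\rm e}_x}\;\zeta^{-|E_0(n)|}\prod_Cw(C),\qquad\zeta=e^{\beta\mu/2d},\quad w(C)=(\zeta e^{\beta\kappa})^{|E(C)|}W(C).\tag{3.2}$$

The theorem rests on two lemmas. In the first, $\mathbb T_L$ is the torus of side $L$.

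**Lemma 3.1.** *Given $K,\delta,\eta>0$, there is an $M$ with the following property. If $\min(S,\beta)\ge M$ and either $\beta\le KS$ or $u=1$, then*
$$W(C)\le e^{-(\phi-\delta)|E(C)|/d}\,\eta^{|\partial C|}\quad\text{for every cluster }C,\tag{3.3}$$
$$\liminf_{L\to\infty}L^{-d}\log W(\mathbb T_L)\ge-\phi-\delta.\tag{3.4}$$

**Lemma 3.2.** *Given $\delta,\varepsilon>0$, there is an $\eta\in(0,1)$, depending only on $d,\delta,\varepsilon$, with the following property. If $\zeta^{-1}\le\eta$ and $w(C)\le e^{-\delta|E(C)|}\eta^{|\partial C|}$ for every cluster $C$, then the system is $\varepsilon$-staggered.*

*Proof of Theorem 2.1 given Lemmas 3.1 and 3.2.* Put $\Delta=\beta(\mu/2+d\kappa)-\phi$. Lemma 3.1, used with $\delta'$ in place of $\delta$, gives
$$w(C)\le e^{(\Delta+\delta')|E(C)|/d}\eta^{|\partial C|}.\tag{3.5}$$
For (a), take $\delta'=\delta/2$ and apply Lemma 3.2 with $\delta/2d$ in place of $\delta$. The condition $\zeta^{-1}\le\eta$ holds for large $M$.

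For (b), take $\delta'=d\eta=\varepsilon\delta/2$. The fully occupied configuration and (3.4) give
$$P(\mu)\ge\beta\mu/2+\Delta-\delta'.$$
Let $\mu'=\mu-2\delta/\beta$. This replaces $\Delta$ by $\Delta-\delta\ge0$, and $e^{-\beta\mu'/2d}\le\eta$ for large $M$. We bound $P(\mu')$ using (3.2) and (3.5).

Let $E_\partial(n)$ be the disjoint union of the sets $\partial C$ over the clusters of $n$. The pair $(E_0(n),E_\partial(n))$ determines $n$. To see this, classify each site as vacant, isolated or in a cluster, and propagate the classification inwards from outside $\Lambda$:

- A neighbour of a vacant site is vacant if the joining edge is in $E_0$, in a cluster if that edge is in $E_\partial$, and isolated otherwise.
- A neighbour of an isolated site is vacant.
- A neighbour of a cluster site is vacant if the joining edge is in $E_\partial$, and in a cluster otherwise.

Only $d|\Lambda|(1+o(1))$ edges can belong to $E_0$, $E_\partial$ or some $E(C)$. Hence
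$$\sum_n\eta^{|E_0(n)|+|E_\partial(n)|}\le(1+2\eta)^{d|\Lambda|(1+o(1))},$$
and consequently
$$P(\mu')\le\beta\mu'/2+(\Delta-\delta+\delta')+2d\eta .$$
Now (2.1) gives $2\delta\varrho\ge2\delta-2\delta'-2d\eta$, that is, $\varrho\ge1-\varepsilon$. ∎

### 3.2. Peierls' argument

*Proof of Lemma 3.2.* We work with the probability measure given by (3.2). Set $\tau_x=1$ if $n_x=n^{\rm e}_x$ and $\tau_x=-1$ otherwise. An edge $\{x,y\}$ is *bad* if $n_x=n_y$, or equivalently if $\tau_x\ne\tau_y$.

Two edges are *adjacent* if they have endpoints at distance at most one. A *contour* is a connected component of the set of bad edges for this adjacency. Its vertex set $V(\gamma)$ is connected in $\mathbb Z^d$.

Every plaquette has an even number of bad edges, and they all lie in one contour. Since plaquettes generate the cycles of $\mathbb Z^d$, each contour $\gamma$ defines a function $\tau^\gamma:\mathbb Z^d\to\{\pm1\}$ that changes sign exactly across $\gamma$ and equals $1$ outside $\Lambda$. We have $\tau=\prod_\gamma\tau^\gamma$. Moreover,
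$$\tau^\gamma\text{ is constant on }V(\gamma')\text{ together with its neighbours whenever }\gamma'\ne\gamma.\tag{3.6}$$

Given $\gamma$, there are at most two possibilities for $n$ on $V(\gamma)$. We call such a choice a labelling. The edges of any cluster lie in one contour. So, up to a constant, (3.2) is the product over labelled contours of
$$w(\gamma)=\zeta^{-|\gamma_0|}\prod_{C:\,E(C)\subset\gamma}w(C),$$
where $\gamma_0$ is the set of doubly vacant edges of $\gamma$.

*Removing a contour.* Let $n$ contain a given labelled contour $\gamma$. Delete $\gamma$, translate by $e_1$ each other contour on which $\tau^\gamma=-1$, and keep the rest in place.

A translated contour and a kept contour were separated by $\gamma$, so their distance was at least $5$. The new family is therefore pairwise non-adjacent. By (3.6), the translated contours still lie in $\{\tau^\gamma=-1\}\subset\Lambda$. Thus the new family is the contour family of a configuration $\tilde n$ with the same boundary condition. The map $n\mapsto\tilde n$ is injective, because $\gamma$ identifies the translated contours.

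Apply (3.6) to each factor of $\tilde\tau$. On the vertices of a kept contour this gives $\tilde\tau_x=\tau_x$. On the original vertices of a translated contour it gives $\tilde\tau_{x+e_1}=-\tau_x$, that is, $\tilde n_{x+e_1}=n_x$. All remaining contours therefore keep their labellings and weights. It follows that the labelled contour $\gamma$ occurs with probability at most $w(\gamma)$.

*Summing over contours.* Let $\partial^*\gamma$ be the set of edges outside $\gamma$ that are adjacent to $\gamma$. Each such edge is adjacent to an edge of $\gamma_0$, or is equal or adjacent to an edge of $\partial C$ for a cluster $C$ of $\gamma$. Hence, for some $D=D(d)$,
$$|\partial^*\gamma|\le D\Big(|\gamma_0|+\sum_C|\partial C|\Big),$$
and the bracket is at least $1$. Put $p=e^{-\delta/2}$ and $\eta=\eta_0e^{-\delta}(1-p)^D$ with $\eta_0\in(0,1)$. The hypotheses give
$$w(\gamma)\le\eta_0\,e^{-\delta|\gamma|/2}\,p^{|\gamma|}(1-p)^{|\partial^*\gamma|}.$$
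As in the standard count of lattice animals, the sum of $p^{|\gamma|}(1-p)^{|\partial^*\gamma|}$ over connected $\gamma$ containing a fixed edge is at most $1$. Its terms are probabilities of disjoint events in independent percolation.

If $n_x\ne n^{\rm e}_x$, then $\tau^\gamma_x=-1$ for some contour $\gamma$. This contour crosses the line $x+\mathbb Ze_1$ on both sides of $x$. It therefore contains an edge $\{x+je_1,x+(j+1)e_1\}$ with $0\le j\le2|\gamma|$. Consequently
$$\operatorname{Prob}(n_x\ne n^{\rm e}_x)\le2\eta_0\sum_{j\ge0}e^{-\delta j/4}.$$
For small $\eta_0$ this is at most $\varepsilon$, uniformly in $x$ and $\Lambda$.

Take a limit point as $\Lambda\uparrow\mathbb Z^d$, and then a limit point of its averages over even translations. This gives $\langle\cdot\rangle^{\rm e}$, and its translate by $e_1$ is $\langle\cdot\rangle^{\rm o}$. ∎

### 3.3. Attaching spins along one edge

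Cutting a cluster into independent pieces would waste a power of $\beta$ for each piece, since each piece could rotate freely. The next lemma avoids this loss.

Let $(\alpha,u')=(1-|u|,0)$ if $|u|<1$, and $(\alpha,u')=(1,u)$ if $|u|=1$. By (3.1), $h^{(u)}\ge\alpha h^{(u')}$. For $y\in B$, define the pinned weight
$$W^y(B)=\operatorname{tr}\exp\big(-\beta H_B-\alpha b(S-S^3_y)\big).$$

**Lemma 3.3.** *If $A$ and $B$ are disjoint finite sets and $y\in B$ has a neighbour $x\in A$, then $W(A\cup B)\le W(A)\,W^y(B)$.*

*Proof.* Let $\rho$ be the Gibbs density matrix of $H_{A\cup B}$, and let $\mathcal S$ denote the von Neumann entropy. The coherent states at $x$ define an operator-valued measure $\Pi(d\Omega)=\frac{2S+1}{4\pi}|\Omega\rangle\langle\Omega|\,d\Omega$ on the unit sphere. It has total mass $1$ and first moment $\mathbf S_x/(S+1)$ [11].

Write $\operatorname{Tr}_A[\Pi(d\Omega)\rho]=\rho_\Omega\,\nu(d\Omega)$, where $\rho_\Omega$ is a density matrix on $B$ and $\nu$ is a probability measure. A measurement on $A$ cannot increase the mutual information of $A$ and $B$, by monotonicity of relative entropy [13]. This says that
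$$\mathcal S(\rho)\le\mathcal S(\rho_A)+\int\mathcal S(\rho_\Omega)\,d\nu .$$
Put $\mathbf f=(\Omega_1,u'\Omega_2,\Omega_3)$. Since $S-\mathbf f\cdot\mathbf S_y\ge0$,
$$\beta\rho\big(h^{(u')}_{xy}\big)=\beta\,\frac{S+1}{S^2}\int\rho_\Omega(S-\mathbf f\cdot\mathbf S_y)\,d\nu\ \ge\ b\int\rho_\Omega(S-\mathbf f\cdot\mathbf S_y)\,d\nu .$$
Insert these two bounds and $H_{A\cup B}\ge H_A+H_B+\alpha h^{(u')}_{xy}$ into
$$\log\operatorname{Tr}e^{-\beta H_{A\cup B}}=\mathcal S(\rho)-\beta\rho(H_{A\cup B}).$$
The Gibbs variational principle, applied to $\rho_A$ and to each $\rho_\Omega$, gives
$$W(A\cup B)\le W(A)\,\sup_{\Omega}\operatorname{tr}\exp\big(-\beta H_B-\alpha b(S-\mathbf f\cdot\mathbf S_y)\big).$$

If $|u|<1$, the last trace is a convex function of $\mathbf f$ on the unit disc of the $(1,3)$-plane. It is invariant under rotations of that disc, so it is maximal at $\mathbf f=(0,0,1)$.

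If $|u|=1$, then $|\mathbf f|=1$. Every rotation of $\mathbf S_y$ extends to a symmetry of $H_B$, because $H_B$ is a Heisenberg Hamiltonian up to a sublattice rotation. The trace is then independent of $\mathbf f$.

In both cases the supremum is $W^y(B)$. ∎

### 3.4. Spin-wave estimates

In this subsection $1\le\beta\le KS$, and constants $c$ never depend on $\beta$ or $S$. We shall use the identity
$$\log\Big(2\sinh\frac{b\omega}2\Big)=\log b+\log\omega+\Gamma(b^2\omega^2),\qquad\Gamma(t)=\log\frac{\sinh(\sqrt t/2)}{\sqrt t/2}.\tag{3.7}$$
The function $\Gamma$ is continuous on $[0,\infty)$ and $\log\omega$ is integrable. Hence $|\phi-\log\beta|\le c$. For a single site we get
$$W^y(\{y\})\le\frac1{(2S+1)(1-e^{-\alpha b})}\le\frac{K+1/\alpha}{2\beta}\le e^{c_0-\phi},\tag{3.8}$$
with $c_0=c_0(d,u,K)\geq0$.

Place an oscillator at each site, with annihilation operator $a=(q+ip)/\sqrt2$ and number operator $N$. Write $N=(2S+1)R+\bar N$, where $\bar N$ is the remainder modulo $2S+1$. Define
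$$S^3=S-\bar N,\qquad S^1+iS^2=\sqrt{2S}\,\tilde a,\qquad\tilde a=a\,g(N),\qquad g(j)=\Big(\frac{\bar j(2S+1-\bar j)}{2Sj}\Big)^{1/2},$$
with $g(0)=1$. Each eigenspace of $R$ carries one copy of the spin-$S$ representation. A direct computation gives
$$Sh_{xy}=1+\bar N_x+\bar N_y-\frac{\bar N_x\bar N_y}S-\frac{1+u}2(\tilde a_x\tilde a_y^*+\text{h.c.})-\frac{1-u}2(\tilde a_x\tilde a_y+\text{h.c.}).$$
Dropping the product $\bar N_x\bar N_y$ and replacing $\bar N,\tilde a$ by $N,a$ yields
$$Q_{xy}=\tfrac12(q_x-q_y)^2+\tfrac12(p_x^2+p_y^2)-up_xp_y .$$
We have $0\le1-g(j)\le j/2S$ and $0\le j-\bar j\le j^2/2S$. In the number basis, $Sh_{xy}$ and $Q_{xy}$ have at most five nonzero entries per row. Estimating these entries and using Cauchy–Schwarz gives the form bounds
$$\pm(Sh_{xy}-Q_{xy})\le\frac cS(1+N_x+N_y)^2,\qquad Sh_{xy}\le c\,(1+N_x+N_y).\tag{3.9}$$

**Lemma 3.4.** *Given $K,\delta>0$, there are $\ell$ and $M$ such that $W^y(B)\le e^{-(\phi-\delta)\ell^d}$ whenever $M\le\beta\le KS$, $B$ is a cube of side $\ell$, and $y\in B$.*

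*Proof.* In the first two steps $\ell$ is fixed and constants may depend on it. We identify the spin space with the subspace on which all $R_x$ vanish. Put
$$G=SH_B+\alpha N_y,\qquad T=1+\sum_{x\in B}N_x,$$
so that $W^y(B)=(2S+1)^{-\ell^d}\operatorname{Tr}e^{-bG}$. Let $\rho$ be the Gibbs state of $bG$.

*Step 1: $\rho(T^2)\le cb^{-2}$.* Let $\tilde{\mathbf S}_x=(S^1_x,\,s^{x_1+\dots+x_d}S^2_x,\,S^3_x)$. For neighbours $x,x'$, (3.1) gives
$$|\tilde{\mathbf S}_x-\tilde{\mathbf S}_{x'}|^2=2S^2h^{(s)}_{xx'}\le4S^2h_{xx'}.$$
Also $|\tilde{\mathbf S}_x-(0,0,S)|^2=S(1+2N_x)$. The inequality $(Y+Z)^2\le2Y^2+2Z^2$ for self-adjoint operators now gives
$$1+2N_x\le2(1+2N_{x'})+8Sh_{xx'} .$$
Iterate this along paths to $y$. Together with (3.9), we obtain
$$T\le X:=c(1+G),\qquad0\le G\le cT .$$

The first inequality implies
$$T^2\le T^{1/2}XT^{1/2}=\tfrac12(TX+XT)-\tfrac12\big[T^{1/2},[T^{1/2},X]\big].$$
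In the number basis, $X$ has a bounded number of nonzero entries per row. Each joins eigenvalues $t,t'$ of $T$ with $|t-t'|\le2$ and has size at most $ct$. The double commutator multiplies it by $(\sqrt t-\sqrt{t'})^2\le4/t$, and so has norm at most $c$. Since $TX+XT\le T^2+X^2$, we conclude that $T^2\le X^2+c$.

Next, $T\le X$ gives $\operatorname{Tr}e^{-bG/2}\le cb^{-\ell^d}$. The bound $G\le cT$ gives $\operatorname{Tr}e^{-bG}\ge c^{-1}b^{-\ell^d}$, by counting the basis states with all $N_x\le1/b$. These lie in the spin space because $1/b\le S$. Thus $\rho(e^{bG/2})\le c$. Hence $\rho(X^2)\le cb^{-2}$, and the claim follows.

*Step 2: comparison with oscillators.* Let $Q=\sum_{E(B)}Q_{xx'}+\alpha N_y$, and regard $\rho$ as a density matrix on the full oscillator space. By (3.9), Step 1 and the variational principle,
$$\log\operatorname{Tr}e^{-bG}=\mathcal S(\rho)-b\rho(G)\le\mathcal S(\rho)-b\rho(Q)+\frac{cb}S\rho(T^2)\le\log\operatorname{Tr}e^{-bQ}+\frac c\beta .$$

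*Step 3: the oscillator partition function.* Let $\mathsf D$ and $\mathsf J$ be the degree and adjacency matrices of $B$, and $\mathsf P_y$ the projection onto $y$. The matrices $\mathsf L_t=\mathsf D-t\mathsf J+\alpha\mathsf P_y$, $|t|\le1$, are positive definite, and
$$Q=\tfrac12q\cdot\mathsf L_1q+\tfrac12p\cdot\mathsf L_up-\tfrac\alpha2 .$$
Let $\omega_j^2$ be the eigenvalues of $\mathsf L_1\mathsf L_u$. Then, by (3.7),
$$\log\operatorname{Tr}e^{-bQ}=\frac{\alpha b}2-\ell^d\log b-\frac12\log\det(\mathsf L_1\mathsf L_u)-\sum_j\Gamma(b^2\omega_j^2).$$

Away from $y$ and from the boundary of $B$, the diagonal entries of $(\mathsf L_1\mathsf L_u)^r$ equal $\int\omega^{2r}$. Polynomial approximation therefore gives
$$\ell^{-d}\sum_j\Gamma(b^2\omega_j^2)\to\int\Gamma(b^2\omega^2)\qquad(\ell\to\infty),$$
uniformly in $y$ and $b\le K$. For $|u|<1$ we have $\mathsf L_u\ge1-|u|$, and the same argument gives $\ell^{-d}\log\det\mathsf L_u\to\int\log\lambda_u$.

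The matrix-tree theorem and the spectrum of the Neumann Laplacian give
$$\det\mathsf L_{-1}=\det\mathsf L_1=\alpha\,\ell^{-d}\prod_{k\in\{0,\dots,\ell-1\}^d\setminus\{0\}}\lambda_1(\pi k/\ell).$$
Thus $\ell^{-d}\log\det\mathsf L_{\pm1}\to\int\log\lambda_1=\int\log\lambda_{-1}$.

Altogether, $\ell^{-d}\log\operatorname{Tr}e^{-bQ}$ differs from $\log(2S+1)-\phi$ by an error that tends to zero as $\ell\to\infty$, uniformly in $y$ and $b\le K$. Choose $\ell$ so that this error is at most $\delta/2$. Then choose $M$ to absorb the error in Step 2. ∎

### 3.5. Proof of Lemma 3.1

*Proof of (3.3) for $\beta\le KS$.* Take $\ell$ from Lemma 3.4, tile $\mathbb Z^d$ by cubes of side $\ell$, and fix $x_0\in C$. Partition $C$ into the cubes contained in $C\setminus\{x_0\}$ and the remaining single sites.

A cube that meets both $C$ and its complement contains an edge of $\partial C$. So there are at most $\ell^d(|\partial C|+1)\le2\ell^d|\partial C|$ single sites.

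Starting from $\{x_0\}$, add the pieces one at a time, each adjacent to the union of the earlier ones. Lemmas 3.3 and 3.4 and the bound (3.8) give
$$W(C)\le\exp\big(-(\phi-\delta)(|C|-1)+2c_0\ell^d|\partial C|\big).$$

We have $2d|C|=2|E(C)|+|\partial C|$. Also $|\partial C|\ge4d-2$. Indeed, $C$ contains an edge, whose endpoints lie on $2d-1$ coordinate lines, and each such line contains at least two edges of $\partial C$. Hence
$$|C|-1\ge\frac{|E(C)|}d+\Big(\frac1{2d}-\frac1{4d-2}\Big)|\partial C|.$$
The last coefficient is positive because $d\ge2$. Since $\phi\ge\log\beta-c$ and $\ell$ is fixed, (3.3) follows for large $M$.

*Proof of (3.4) for $\beta\le KS$.* Fix $m>0$ and put $\omega_m=\sqrt{(\lambda_1+m)(\lambda_u+m)}$. On $\mathbb T_L$, let $\rho$ be the oscillator Gibbs state of $bQ_m$, where $Q_m=\sum Q_{xy}+m\sum N_x$. Then
$$\mathcal S(\rho)-b\rho(Q_m)=\frac{bmL^d}2-\sum_k\log\Big(2\sinh\frac{b\omega_m(k)}2\Big).$$
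The state $\rho$ is Gaussian, and
$$\rho(q_x^2)=\frac1{2L^d}\sum_k\sqrt{\frac{\lambda_u+m}{\lambda_1+m}}\,\coth\frac{b\omega_m}2\le\frac cb .$$
The same bound holds for $\rho(p_x^2)$. Here $c$ depends on $m$ but not on $L$. Wick's rule gives $\rho((1+N_x)^2)\le cb^{-2}$, and also $\rho(R_x)\le\rho(N_x)/2S\le c/\beta$.

The trace of $\exp(-\beta H_{\mathbb T_L}-\sqrt\beta\sum R_x)$ over the oscillator space equals
$$(2S+1)^{L^d}\,W(\mathbb T_L)\,\big(1-e^{-\sqrt\beta}\big)^{-L^d}.$$
Using $\rho$ as a trial state and applying (3.9), we get
$$\liminf_{L\to\infty}L^{-d}\log W(\mathbb T_L)\ge-\log(2S+1)-\int\log\Big(2\sinh\frac{b\omega_m}2\Big)-\frac c{\sqrt\beta}.$$
By (3.7), the error made by replacing $\omega_m$ with $\omega$ tends to zero as $m\to0$, uniformly in $b\le K$. Choose first $m$ and then $M$.

*The case $u=1$ with arbitrary $\beta$.* Put $\hat W(A)=e^{b|E(A)|}W(A)$ and
$$\hat\phi(b)=\phi-db=\log(2S+1)+\int\log(1-e^{-b\lambda_1}).$$
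The bounds (3.3) and (3.4) are equivalent to the same bounds for $\hat W$ and $\hat\phi$. Since $h^{(1)}\ge1/S$, the weight $\hat W$ is nonincreasing in $\beta$. The function $\hat\phi$ increases to $\log(2S+1)$.

Choose $K'\ge1$, depending only on $d$ and $\delta$, with $\hat\phi(K')\ge\log(2S+1)-\delta/2$. The range $b\le K'$ has already been treated. For $b>K'$, (3.3) follows by monotonicity from the case $b=K'$ with $\delta/2$ in place of $\delta$. Finally, (3.4) follows from $\hat W(\mathbb T_L)\ge(2S+1)^{-L^d}$, which is the contribution of the fully polarised state. ∎

## 4. Proofs of the Remaining Results

*Proof of Corollary 2.2.* Apply Theorem 2.1 with $K=\delta=1$. For $1\le\beta\le S$ we have
$$\beta\theta-\phi=\beta\theta-\log\beta+O(1).$$
Take $S_0\geq M$ so large that the stated finite bounds on $\beta$ are below $S$.

The function $\beta\theta-\log\beta$ is convex. Its values at $M/\mu$ and at $\theta^{-1}\log(1/\theta)$ tend to $-\infty$ as $\mu\to0$. This gives the staggered range.

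The same function increases for $\beta\ge1/\theta$, and its value at $(1+\varepsilon)\theta^{-1}\log(1/\theta)$ tends to $+\infty$. Also $\beta\mu\ge M$ there when $\mu$ is small. This gives the dense range up to $\beta=S$.

For $\beta\ge S$, the fully occupied and polarised state gives
$$P(\mu)\ge\beta\mu+d\beta\kappa-\log(2S+1)-d\beta/S.$$
Since $h\ge0$ and $\kappa\ge0$, we also have $P(0)\le\log2+d\beta\kappa$. By (2.1),
$$1-\varrho\le\frac{\log(4S+2)+d}{S\mu},$$
which is at most $\varepsilon$ for large $S$. ∎

*Proof of Theorem 2.3.* Put $g=\frac{1+u}{2S}-\kappa-\frac\mu{2d}>0$. By (3.1), $w(C)\le e^{-\beta g|E(C)|}$. Every cluster satisfies $|\partial C|\le2d|C|\le4d|E(C)|$. So Lemma 3.2 applies with $\delta=1$ once $\beta g\ge1+4d\log(1/\eta)$ and $\beta\mu\ge2d\log(1/\eta)$. ∎

*Proof of Theorem 2.4.* Let $U_x=n_x+(1-n_x)e^{i\pi S^2_x}$. Conjugation by these unitaries defines an automorphism of the quasilocal algebra that commutes with translations. It fixes $\sigma_x$ and $S^2_x$, and maps $S^j_x$ to $\sigma_xS^j_x$ for $j=1,3$.

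This rotation is used in [10, Lemma 3.4] for the exchange term. It also removes $\sigma$ from the field term, and so maps (1.2) to
$$J\sum_{\{x,y\}}\sigma_x\sigma_y\;-\;\sum_{\{x,y\}}\Big(\frac{S^1_xS^1_y+S^3_xS^3_y}{S^2}+vS^2_xS^2_y\Big)-\mu\sum_xS^3_x .$$
The Ising term and the remaining terms act on different tensor factors. Every KMS state therefore restricts to a KMS state of the Ising term. Conversely, every KMS state of the Ising term extends to the whole algebra, by tensoring with a translation-invariant KMS state of the spins.

For a classical interaction, the diagonal restrictions of the KMS states are exactly the Gibbs measures [5]. This proves the first assertion.

For $J\ge0$, flipping one sublattice turns the Ising model into the ferromagnet. Its plus and minus states give (a). Its Gibbs measure is unique for $\beta J\le\beta_c$, including at the critical point ([15] for $d=2$, [1] for $d\ge3$). This gives (b). ∎
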